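# A short proof of the central sheaf theorem, for arbitrary coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardakov and Schneider proved that the centers of the quotients of a Grothendieck category by its stable localizing subcategories form a sheaf for finite coverings. By a separate argument they treated arbitrary coverings when the category is locally noetherian. We give one short, elementary proof of both theorems. It works for arbitrary coverings in every Grothendieck category. We also give a short proof of their recollement theorem.

## 1. Introduction

Throughout, $\mathcal C$ is a Grothendieck category. A full subcategory is *localizing* if it is closed under subobjects, quotients, extensions and direct sums. It is *stable* if it is also closed under essential extensions. We write $\mathcal L\vee\mathcal M$ for the smallest localizing subcategory containing $\mathcal L$ and $\mathcal M$.

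The *center* $Z(\mathcal A)$ of an additive category $\mathcal A$ is the ring of natural endomorphisms $z=(z_X)_X$ of its identity functor. Order the stable localizing subcategories by reverse inclusion, and call $(\mathcal L_i)$ a *covering* of $\mathcal L$ if $\mathcal L=\bigcap_i\mathcal L_i$. The following theorem says that $\mathcal L\mapsto Z(\mathcal C/\mathcal L)$ is a sheaf.

**Theorem A.** *Let $(\mathcal L_i)_{i\in I}$ be any family of stable localizing subcategories of a Grothendieck category $\mathcal C$, and let $\mathcal L=\bigcap_i\mathcal L_i$. Then*
$$Z(\mathcal C/\mathcal L)\longrightarrow\prod_i Z(\mathcal C/\mathcal L_i)\rightrightarrows\prod_{i,j}Z\big(\mathcal C/(\mathcal L_i\vee\mathcal L_j)\big)$$
*is an equalizer diagram.*

### Previous results

Gabriel [G] used centers of quotient categories to recover the structure sheaf of a noetherian scheme. Related sheaves for noncommutative noetherian rings are due to Goldston and Mewborn [GM] and to Louden; see [AS, §1.2]. For Grothendieck categories, the best results and the only proofs I know are those of Ardakov and Schneider [AS].

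1. **Theorem A for finite $I$** [AS, Theorem 1.1]. They first prove that $\mathcal C/(\mathcal L_0\cap\mathcal L_1)$ is the recollement of $\mathcal C/\mathcal L_0$ and $\mathcal C/\mathcal L_1$ [AS, Proposition 4.5]. This uses a structure theory for $\mathcal L_0\vee\mathcal L_1$, vanishing results for Ext and for derived section functors, and a comparison of several adjunctions. They then apply Gabriel's computation of the center of a recollement and induct on $|I|$.

2. **Theorem A for locally noetherian $\mathcal C$**, stated on the injective spectrum [AS, Theorem 1.2]. This has a separate proof, based on decomposing injectives into indecomposables and computing the center of the endomorphism ring of a suitable cogenerator.

### What is new

Theorem A needs neither finiteness hypothesis, and its proof uses none of the tools just listed. We read the center off the torsion-free injective objects. On those objects the glued element is given by a single formula, $z_E=r\zeta p$. The whole proof is in §§2–3.

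The remaining sections are not needed for Theorem A. Section 4 checks that the coverings define a site and deduces the statement about the spectrum. Section 5 reproves the recollement theorem. It also shows that the quotient categories themselves do not glue along infinite coverings, although their centers do.

The two lemmas in §2 are standard in substance, and we prove them in full. Lemma 1 belongs to Gabriel's localization theory [G, Ch. III]. Lemma 2 extends a central element along injective copresentations, a device also used in [AS, §6.1]; a version for generators is [SS, Lemma 3.1]. Step 1 in §3 is a point-free analogue of an observation about indecomposable injectives in [AS, §6.2].

## 2. Torsion-free injectives

We use the following basic facts; see [G, Chs. II–III] and, for products, [St, Corollary X.4.4].

The category $\mathcal C$ has products and injective hulls. If $\mathcal L$ is localizing, every object $X$ has a largest subobject $t_{\mathcal L}X$ lying in $\mathcal L$. We call $X$ *$\mathcal L$-torsion-free* if $t_{\mathcal L}X=0$. The object $X/t_{\mathcal L}X$ is torsion-free, and every morphism from $X$ to a torsion-free object factors through it. Subobjects and essential extensions of torsion-free objects are torsion-free.

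The quotient $\mathcal C/\mathcal L$ is an abelian category with the same objects as $\mathcal C$, and
$$\operatorname{Hom}_{\mathcal C/\mathcal L}(X,Y)=\varinjlim\operatorname{Hom}_{\mathcal C}(X',Y/Y'),\tag{1}$$
where $X'\subseteq X$ and $Y'\subseteq Y$ range over the subobjects with $X/X'\in\mathcal L$ and $Y'\in\mathcal L$. The functor $\mathcal C\to\mathcal C/\mathcal L$ is exact and kills $\mathcal L$. For $\mathcal L\subseteq\mathcal M$, the induced functor $\mathcal C/\mathcal L\to\mathcal C/\mathcal M$ is exact. Applying it to each $z_X$ gives the restriction map $Z(\mathcal C/\mathcal L)\to Z(\mathcal C/\mathcal M)$.

Let $\mathcal I(\mathcal L)$ be the full subcategory of $\mathcal C$ consisting of the $\mathcal L$-torsion-free injective objects. It is closed under direct summands.

**Lemma 1.** *Let $\mathcal L$ and $\mathcal M$ be localizing subcategories.*

(a) *For $E\in\mathcal I(\mathcal L)$ and any $X$, the map $\operatorname{Hom}_{\mathcal C}(X,E)\to\operatorname{Hom}_{\mathcal C/\mathcal L}(X,E)$ is bijective.*

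(b) *$\mathcal I(\mathcal L\vee\mathcal M)=\mathcal I(\mathcal L)\cap\mathcal I(\mathcal M)$.*

(c) *If $\mathcal L$ is stable and $E$ is injective, then $E=t_{\mathcal L}E\oplus E'$ with $E'\cong E/t_{\mathcal L}E$ in $\mathcal I(\mathcal L)$.*

*Proof.* (a) In (1) with $Y=E$, we must have $Y'=0$. The map $\operatorname{Hom}_{\mathcal C}(X,E)\to\operatorname{Hom}_{\mathcal C}(X',E)$ is onto because $E$ is injective. Its kernel is $\operatorname{Hom}_{\mathcal C}(X/X',E)=0$.

(b) For injective $E$, the objects $X$ with $\operatorname{Hom}_{\mathcal C}(X,E)=0$ form a localizing subcategory. It contains a localizing subcategory $\mathcal N$ exactly when $E\in\mathcal I(\mathcal N)$. It contains $\mathcal L\vee\mathcal M$ exactly when it contains both $\mathcal L$ and $\mathcal M$.

(c) The object $E$ contains an injective hull of $t_{\mathcal L}E$. By stability this hull lies in $\mathcal L$, so it equals $t_{\mathcal L}E$. Thus $t_{\mathcal L}E$ is injective, and hence a direct summand. ∎

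By (a), we may also regard $\mathcal I(\mathcal L)$ as a full subcategory of $\mathcal C/\mathcal L$.

**Lemma 2.** *For every localizing $\mathcal L$, restriction is an isomorphism $Z(\mathcal C/\mathcal L)\to Z(\mathcal I(\mathcal L))$.*

*Proof.* For each $X$, let $E_X\in\mathcal I(\mathcal L)$ be an injective hull of $X/t_{\mathcal L}X$, and let $u_X:X\to E_X$ be the natural map. Every morphism from $X$ to an object of $\mathcal I(\mathcal L)$ factors through $u_X$. This holds in $\mathcal C$ by injectivity, and hence in $\mathcal C/\mathcal L$ by Lemma 1(a).

Now work in $\mathcal C/\mathcal L$, where $u_X$ is a monomorphism. Embedding its cokernel in the same way gives an exact sequence
$$0\to X\xrightarrow{u_X}E_X\xrightarrow{d}E'_X,\qquad E_X,\,E'_X\in\mathcal I(\mathcal L).\tag{2}$$
Let $z\in Z(\mathcal I(\mathcal L))$. Since $z$ commutes with $d$, there is a unique $\tilde z_X:X\to X$ with $u_X\tilde z_X=z_{E_X}u_X$. Any extension of $z$ to $Z(\mathcal C/\mathcal L)$ must have these components.

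For $f:X\to F$ with $F\in\mathcal I(\mathcal L)$, write $f=hu_X$. Then
$$f\tilde z_X=hz_{E_X}u_X=z_Ff.$$
Taking $f=\mathrm{id}_F$ shows that $\tilde z$ extends $z$. Taking $f=u_Yg$ for a morphism $g:X\to Y$ gives $u_Yg\tilde z_X=z_{E_Y}u_Yg=u_Y\tilde z_Yg$. Since $u_Y$ is a monomorphism, $\tilde z$ is natural. ∎

For $\mathcal L\subseteq\mathcal M$, these isomorphisms identify $Z(\mathcal C/\mathcal L)\to Z(\mathcal C/\mathcal M)$ with restriction from $\mathcal I(\mathcal L)$ to its subcategory $\mathcal I(\mathcal M)$.

## 3. Proof of Theorem A

Write $\mathcal I=\mathcal I(\mathcal L)$, $\mathcal I_i=\mathcal I(\mathcal L_i)\subseteq\mathcal I$ and $t_i=t_{\mathcal L_i}$. By Lemmas 1(b) and 2, we must prove the following.

> If $z^i\in Z(\mathcal I_i)$ are given, and $z^i$ and $z^j$ agree on $\mathcal I_i\cap\mathcal I_j$ for all $i,j$, then there is a unique $z\in Z(\mathcal I)$ extending every $z^i$.

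**Step 1.** *If $f:F\to G$ with $F\in\mathcal I_i$ and $G\in\mathcal I_j$, then $z^j_Gf=fz^i_F$.*

Factor $f$ as $F\xrightarrow{a}H\xrightarrow{b}G$ with $H=F/t_jF$. By Lemma 1(c), $H$ lies in $\mathcal I_j$ and is isomorphic to a summand of $F$. So $H\in\mathcal I_i\cap\mathcal I_j$, and
$$z^j_G\,ba=b\,z^j_H\,a=b\,z^i_H\,a=ba\,z^i_F.$$

**Step 2.** *Every $E\in\mathcal I$ has an endomorphism $z_E$ such that*
$$z_Ef=fz^i_F\qquad\text{for all } i\in I,\ F\in\mathcal I_i \text{ and } f:F\to E.\tag{3}$$

Consider the natural map
$$p:E\longrightarrow P=\prod_jE/t_jE.$$
Its kernel is contained in every $t_jE$, so it lies in $\mathcal L$ and is therefore zero. As $E$ is injective, there is $r:P\to E$ with $rp=\mathrm{id}_E$. The $j$-th factor of $P$ lies in $\mathcal I_j$ by Lemma 1(c). Let $\zeta:P\to P$ be the product of the endomorphisms $z^j_{E/t_jE}$, and put
$$z_E=r\zeta p.$$
For $f$ as in (3), Step 1 applied to each component of $pf$ gives $\zeta pf=pfz^i_F$. Composing with $r$ gives (3).

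**Step 3.** *If $h:E\to E'$ is a morphism of $\mathcal I$ and $hf=0$ for all $f$ as in (3), then $h=0$.*

For each $i$, Lemma 1(c) gives $E=t_iE\oplus F$ with $F\in\mathcal I_i$. Since $h$ vanishes on $F$, its image is a quotient of $t_iE$ and so lies in $\mathcal L_i$. The image therefore lies in $\bigcap_i\mathcal L_i=\mathcal L$. It is zero because $E'$ is $\mathcal L$-torsion-free.

**Conclusion.** Let $g:E\to E'$ be a morphism of $\mathcal I$. Applying (3) to $f$ and to $gf$ gives
$$gz_Ef=gfz^i_F=z_{E'}gf.$$
By Step 3, $gz_E=z_{E'}g$, so $z\in Z(\mathcal I)$. Taking $f$ to be an identity in (3) shows that $z$ extends each $z^i$. Any other common extension satisfies (3) by naturality, so it equals $z$ by Step 3. ∎

## 4. The site and the injective spectrum

Intersections of stable localizing subcategories are clearly stable, and coverings clearly compose. The next proposition shows that fiber products exist and are given by $\vee$, and that coverings are preserved by base change. So the stable localizing subcategories form a site, with either finite or arbitrary coverings. The stability assertion and finite distributivity also appear in [AS, Propositions 3.7 and 5.1].

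**Proposition 3.** *If $\mathcal L$, $\mathcal M$ and all $\mathcal M_i$ are stable localizing subcategories, then $\mathcal L\vee\mathcal M$ is stable, and*
$$\mathcal L\vee\bigcap_i\mathcal M_i=\bigcap_i(\mathcal L\vee\mathcal M_i).$$

*Proof.* Let $E$ be an injective hull of an object $X\in\mathcal L\vee\mathcal M$. By Lemma 1(c), we can write $E=t_{\mathcal L}E\oplus E'$ and $E'=t_{\mathcal M}E'\oplus E''$ with $E''\in\mathcal I(\mathcal L)\cap\mathcal I(\mathcal M)$. Lemma 1(b) gives $X\cap E''=0$, so $E''=0$. Thus $E/t_{\mathcal L}E\in\mathcal M$, and $E\in\mathcal L\vee\mathcal M$. Every essential extension of $X$ embeds in $E$, so $\mathcal L\vee\mathcal M$ is stable.

If $X\in\mathcal L\vee\mathcal M_i$ for all $i$, the same argument gives $E/t_{\mathcal L}E\in\bigcap_i\mathcal M_i$. Hence $X\in\mathcal L\vee\bigcap_i\mathcal M_i$. The other inclusion is clear. ∎

Let $\mathbf{Sp}(\mathcal C)$ be the set of isomorphism classes of indecomposable injectives. Let $A(\mathcal L)$ be the subset of those lying in $\mathcal I(\mathcal L)$. For stable $\mathcal L$, Lemma 1(c) shows that $[E]\in A(\mathcal L)$ if and only if $E\notin\mathcal L$. Together with Lemma 1(b), this gives, for stable subcategories,
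$$A\Big(\bigcap_i\mathcal L_i\Big)=\bigcup_iA(\mathcal L_i),\qquad A(\mathcal L\vee\mathcal M)=A(\mathcal L)\cap A(\mathcal M).\tag{4}$$
So the sets $A(\mathcal L)$ with $\mathcal L$ stable are the open sets of a topology, called the *stable topology*.

**Corollary B** ([AS, Theorem 1.2]). *If $\mathcal C$ is locally noetherian, then $A(\mathcal L)\mapsto Z(\mathcal C/\mathcal L)$ is a well-defined sheaf on $\mathbf{Sp}(\mathcal C)$ for the stable topology.*

*Proof.* In a locally noetherian Grothendieck category, every injective is a direct sum of indecomposable injectives (Matlis, Gabriel; [G, Theorem 2, p. 388]). An object lies in a stable $\mathcal L$ if and only if its injective hull does. This holds if and only if no indecomposable summand of the hull belongs to $A(\mathcal L)$. So $A(\mathcal L)$ determines $\mathcal L$.

By (4), the bijection $\mathcal L\mapsto A(\mathcal L)$ therefore identifies coverings with open coverings, and $\vee$ with intersection. The sheaf axiom is now Theorem A. ∎

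## 5. Gluing the categories

Let $\mathcal L_0$ and $\mathcal L_1$ be stable. Put $\mathcal L=\mathcal L_0\cap\mathcal L_1$ and $\mathcal M=\mathcal L_0\vee\mathcal L_1$, and keep the notation $\mathcal I$, $\mathcal I_i$, $t_i$ of §3.

Gabriel's *recollement* $\mathcal D$ has as objects the triples $(X_0,X_1,\sigma)$, where $X_i\in\mathcal C/\mathcal L_i$ and $\sigma:X_0\to X_1$ is an isomorphism in $\mathcal C/\mathcal M$. A morphism to $(X_0',X_1',\sigma')$ is a pair of morphisms $f_i:X_i\to X_i'$ in $\mathcal C/\mathcal L_i$ with $f_1\sigma=\sigma'f_0$ in $\mathcal C/\mathcal M$. The functors $\mathcal C/\mathcal L_i\to\mathcal C/\mathcal M$ are exact, so $\mathcal D$ is abelian, with kernels and cokernels computed componentwise.

**Theorem C** ([AS, Proposition 4.5]). *The exact functor $R:\mathcal C/\mathcal L\to\mathcal D$, $X\mapsto(X,X,\mathrm{id})$, is an equivalence.*

*Proof.* We first show that for $D=(X_0,X_1,\sigma)$ and $E\in\mathcal I_i$, the projection
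$$\operatorname{Hom}_{\mathcal D}(D,RE)\longrightarrow\operatorname{Hom}_{\mathcal C/\mathcal L_i}(X_i,E)\tag{5}$$
is bijective. By symmetry, take $i=0$. The map $E\to E/t_1E$ is invertible in $\mathcal C/\mathcal L_1$ and in $\mathcal C/\mathcal M$. Its target lies in $\mathcal I_0\cap\mathcal I_1=\mathcal I(\mathcal M)$ by Lemma 1(b) and (c). So Lemma 1(a) identifies both sides of
$$\operatorname{Hom}_{\mathcal C/\mathcal L_1}(X_1,E)\longrightarrow\operatorname{Hom}_{\mathcal C/\mathcal M}(X_1,E)$$
with $\operatorname{Hom}_{\mathcal C}(X_1,E/t_1E)$, and this map is bijective. Thus for each $f_0:X_0\to E$ there is exactly one $f_1$ with $f_1\sigma=f_0$ in $\mathcal C/\mathcal M$, as claimed.

*Full faithfulness.* Consider the map
$$\operatorname{Hom}_{\mathcal C/\mathcal L}(X,Y)\to\operatorname{Hom}_{\mathcal D}(RX,RY).$$
It is bijective for $Y\in\mathcal I_i$, since (5) and Lemma 1(a) identify both sides with $\operatorname{Hom}_{\mathcal C}(X,Y)$. Any $Y\in\mathcal I$ equals $t_0Y\oplus Y'$ with $Y'\in\mathcal I_0$. Here $t_0Y\in\mathcal I_1$, because $t_1t_0Y$ is a subobject of $Y$ lying in $\mathcal L$. So the map is bijective for $Y\in\mathcal I$. Both sides are left exact in $Y$, so by (2) it is bijective for all $Y$.

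*Essential surjectivity.* Given $D$, use (2) to choose monomorphisms $X_i\to E_i$ in $\mathcal C/\mathcal L_i$ with $E_i\in\mathcal I_i$. By (5) they lift to morphisms $D\to RE_i$. The resulting map $D\to R(E_0\oplus E_1)$ is a monomorphism, since it is one in each of $\mathcal C/\mathcal L_0$ and $\mathcal C/\mathcal L_1$. Embedding its cokernel in the same way exhibits $D$ as the kernel of a morphism $RE\to RE'$. By fullness this morphism is $Rg$ for some $g$, and then $D\cong R(\ker g)$. ∎

**Remark.** The quotient categories need not glue along infinite coverings, even when $\mathcal C$ is the category of abelian groups. For each prime $p$, let $\mathcal L_p$ consist of the torsion groups with no element of order $p$. These subcategories are stable, and $\bigcap_p\mathcal L_p=0$.

In $\mathcal C/\mathcal L_p$, the group $\mathbb Q/\mathbb Z$ is isomorphic to the Prüfer group $\mathbb Z(p^\infty)\in\mathcal I(\mathcal L_p)$. In $\mathcal C/(\mathcal L_p\vee\mathcal L_q)$ it is zero for $p\ne q$. By Lemma 1(a), the compatible families of local morphisms $\mathbb Z\to\mathbb Q/\mathbb Z$ form the group $\prod_p\mathbb Z(p^\infty)$. Only those in $\bigoplus_p\mathbb Z(p^\infty)$ come from $\mathcal C$. So the infinite analogue of Theorem C is false, although Theorem A holds.
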